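# Union Bound, Code Spectrum and Reliability Function: Binary Symmetric Channel

Claude

*Autonomous unpublished manuscript*

### Abstract

We prove that, at all rates up to the critical one, the reliability function of the binary symmetric channel equals the best exponent of the union–Bhattacharyya bound. Together with a new lower bound on the code spectrum, this strictly improves the best known upper bound for every crossover probability and every rate at which the function was unknown. The random coding exponent is shown to be exact down to the rate given by the optimum of Delsarte's linear program. The results extend to all binary-input discrete memoryless channels.

## I. Introduction and main results

Throughout, $p\in(0,1/2)$ is the crossover probability of a binary symmetric channel (BSC), $q=1-p$ and $z=2\sqrt{pq}$. Logarithms are to base 2, and $h$ is the binary entropy function. An $(R,n)$-code is a set $\mathcal C=\{\boldsymbol x_1,\dots,\boldsymbol x_M\}\subseteq\{0,1\}^n$ with $M\ge 2^{Rn}$. If $d_{ij}$ is the Hamming distance between $\boldsymbol x_i$ and $\boldsymbol x_j$, the *spectrum* of the code is
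$$B_w=M^{-1}\,|\{(i,j):d_{ij}=w\}|,\qquad w=0,\dots,n .$$
With $P_e(R,n,p)$ the least average error probability of an $(R,n)$-code, the *reliability function* is
$$E(R,p)=\limsup_{n\to\infty}\frac1n\log\frac1{P_e(R,n,p)} .$$
We use the notation
$$\begin{gathered}\omega_1=\frac z{1+z},\qquad t(\omega)=\frac{1-\sqrt{1-2\omega}}2,\qquad E_0=1-\log(1+z),\\ R_{\min}=1-h(\omega_1),\qquad R_{\rm crit}=1-h(t(\omega_1)),\qquad E_{\rm crit}=E_0-R_{\rm crit}.\end{gathered}$$

From $R_{\rm crit}$ up to capacity, $E(R,p)$ equals the sphere-packing exponent [1–3]. Below $R_{\rm crit}$ random coding gives $E(R,p)\ge E_0-R$, and expurgation gives more when $R<R_{\min}$. Upper bounds were obtained in [5–9]. Barg and McGregor [7] showed that the equality
$$E(R,p)=E_0-R \tag{1}$$
holds on an interval below $R_{\rm crit}$ when $p\ge0.046$. Burnashev [8] extended this to $p>0.0078\ldots$.

The strongest earlier result known to us is [9, Theorem 1], which also corrects some points of [8]. Put
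$$\Gamma(\omega,R)=\omega\log\frac1z+1-h(\omega)-R .$$
This function is strictly increasing in $\omega\ge\omega_1$, and $\Gamma(\omega_1,R)=E_0-R$. Let $\delta_{\rm M}(R)$ be the second McEliece–Rodemich–Rumsey–Welch bound [4] on the relative distance. Define $R_2$ by $\delta_{\rm M}(R_2)=\omega_1$; then $R_2<R_{\rm crit}$. By [9], the equality (1) holds for $R_2\le R\le R_{\rm crit}$, and
$$E(R,p)\le\Gamma(\delta_{\rm M}(R),R),\qquad 0<R\le R_2. \tag{2}$$
(The function $L$ in part 3 of that theorem coincides with $h$.)

The bound of [4] was recently improved, at every relative distance, by OpenAI [10] and by Alrabiah and Guruswami [11]; see also [12, 13]. Salmon [14] then found the exact rate $\mathcal J(\delta)$ of Delsarte's linear program.

These results cannot simply be substituted into (2), for two reasons. First, a distance bound produces one close pair of codewords, whereas (2) needs exponentially many neighbors for each codeword. Second, the contributions of those neighbors must be shown to add up. In [6–9] this is done by Bonferroni inequalities or by a cleaning procedure, with estimates fitted to the particular spectrum bound in use. We remove both obstacles. In particular, additivity is proved by an entropy argument that needs no information about the spectrum.

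We recall the function $\mathcal J$ from [14]. Let $\mathsf K,\mathsf E$ be the complete elliptic integrals. For $0<k<1$ put $k'=\sqrt{1-k^2}$ and
$$\beta(k)=\frac14\log k+\frac{k'^2\,\mathsf K(k)\mathsf K(k')}{2\pi\ln2}.$$
Then $\mathcal J(\frac12-\frac1\pi)=\frac12$ and
$$\mathcal J\Big(\frac12-\frac{\mathsf E(k)}\pi\Big)=\frac12+\beta(k),\qquad \mathcal J\Big(\frac12-\frac{\mathsf E(k)-k'^2\mathsf K(k)}{\pi k}\Big)=\frac12-\beta(k).$$
On $(0,1/2)$ this function is continuous and decreases strictly from 1 to 0. Denote its inverse by $\delta_{\rm D}(R)$, and put
$$R_3=\mathcal J(\omega_1),\qquad F(R,p)=\Gamma\big(\max\{\omega_1,\delta_{\rm D}(R)\},R\big).$$

**Theorem 1.** *For any $0<p<1/2$ and $0<R\le R_{\rm crit}$,*
$$E(R,p)\le F(R,p). \tag{3}$$

**Corollary 1.** *For any $0<p<1/2$,*
$$E(R,p)=1-\log(1+2\sqrt{pq})-R,\qquad R_3\le R\le R_{\rm crit}.$$

By [10, 11, 14] we have $\delta_{\rm D}(R)<\delta_{\rm M}(R)$ for $0<R<1$. Hence $R_3<R_2$ for every $p$, and (3) is strictly stronger than (2) for all $0<R<R_2$. Like the improvement of the distance bound, the gain is numerically small. In the following examples $R_2$ and $R_3$ are taken from [14, Table 1].

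| $p$ | $\omega_1$ | $R_{\min}$ | $R_3$ | $R_2$ | $R_{\rm crit}$ |
|---|---|---|---|---|---|
| 0.00310 | 0.10 | 0.5310 | 0.6925 | 0.6927 | 0.7019 |
| 0.01248 | $\frac12-\frac1\pi$ | 0.3162 | $\frac12$ | 0.5018 | 0.5277 |
| 0.02860 | 0.25 | 0.1887 | 0.3496 | 0.3537 | 0.3991 |
| 0.07867 | 0.35 | 0.0659 | 0.1575 | 0.1581 | 0.2288 |

Theorem 1 rests on an identity valid in the whole range below the critical rate. Define
$$U(\mathcal C)=\sum_{w\ge1}B_wz^w,\qquad E_U(R,p)=\limsup_{n\to\infty}\frac1n\log\frac1{\min U(\mathcal C)},$$
where the minimum is over $(R,n)$-codes. We state the identity for any memoryless channel $W$ with binary input and finite output alphabet, whose reliability function we denote by $E(R,W)$.

**Theorem 2.** *If $\sum_y\sqrt{W(y|0)W(y|1)}=2\sqrt{pq}$, then*
$$E(R,W)=E(R,p)=E_U(R,p),\qquad 0<R\le R_{\rm crit}. \tag{4}$$

Thus at these rates the reliability function depends on the channel only through its Bhattacharyya parameter. For the BSC the range in (4) is the largest possible. Indeed, above $R_{\rm crit}$ we have $E_U(R,p)=E_0-R$ by Proposition 1 below, and this is less than $E(R,p)$.

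**Corollary 2.** *Theorem 1 and Corollary 1 hold for every such channel $W$. If $W$ is output-symmetric (for example, an erasure channel), then $E(R,W)=E_0-R$ from $R_3$ up to the critical rate of $W$.*

*Remark 1.* We do not evaluate $E(R,p)$ for $0<R<R_3$. There (4) reduces the question to the minimization of $U(\mathcal C)$, which remains open. As $p\to0$, the ratio $E(R,p)/\log(1/z)$ tends to the best relative distance at rate $R$. So a full evaluation would also decide whether the binary Gilbert–Varshamov bound is tight. Remark 2 explains why Delsarte's inequalities give nothing beyond (3).

Section II states the spectrum bound and applies it to $E_U$. Section III proves the additive lower bound on the error probability. Section IV deduces the main results. The spectrum bound is proved in the Appendix.

## II. Code spectrum and the union exponent

Let $\sigma_0,\sigma_1$ be density matrices on $\mathbb C^\ell$. Put $\sigma=(\sigma_0+\sigma_1)/2$ and $\Delta=(\sigma_0-\sigma_1)/2$. Restricting to the support of $\sigma$, we may assume that $\sigma$ is invertible. With $S(\sigma)=-\operatorname{tr}\sigma\log\sigma$, define $\chi$ and $e$ by
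$$\chi=S(\sigma)-\frac{S(\sigma_0)+S(\sigma_1)}2,\qquad 1-2e=\operatorname{tr}\big(\Delta\sigma^{-1/2}\Delta\sigma^{-1/2}\big). \tag{5}$$
These are the Holevo information of the pair and the error probability of its pretty good measurement. Alrabiah and Guruswami [11] showed that, for symmetric pairs, $\chi$ bounds the rate of codes with relative distance greater than $e$. The function $\mathcal J$ enters our proofs through the following fact.

**Theorem A** ([14, Theorem 1.1 and Remark 1.2]). *If $0<\delta<1/2$ and $R>\mathcal J(\delta)$, then there is a pair $\sigma_0,\sigma_1$ of finite dimension with $e<\delta$ and $\chi<R$.*

We show that such a pair forces a code to have at least as much weight at short distances as a random code has.

**Theorem 3.** *Let $0<\delta<1/2$, $R>\mathcal J(\delta)$ and $\varepsilon>0$. For all large $n$, every $(R,n)$-code satisfies*
$$\sum_{1\le w\le\delta n}B_w\,\delta^w(1-\delta)^{n-w}\ge2^{(R-1-\varepsilon)n}. \tag{6}$$

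Spectrum bounds based on the polynomials of [4] were given in [6, 16]. It is also known that a pair $\sigma_0,\sigma_1$ yields a feasible solution of Delsarte's program [13, Theorem 2.20]. What (6) requires in addition is a sharp pointwise upper bound on that solution.

**Proposition 1.** *For $0<R<1$,*
$$E_0-R\le E_U(R,p)\le F(R,p).$$
*In particular, $E_U(R,p)=E_0-R$ for $R\ge R_3$.*

*Proof.* The mean of $U$ over all codes of size $M$ is
$$(M-1)\frac{(1+z)^n-1}{2^n-1}\le M2^{-nE_0},$$
which gives the left inequality.

Now take $\delta$ with $\max\{\omega_1,\delta_{\rm D}(R)\}<\delta<1/2$. Then $R>\mathcal J(\delta)$ and $z(1-\delta)/\delta\le1$. Hence, for $w\le\delta n$,
$$z^w\ge\Big(\frac\delta{1-\delta}\Big)^w\Big(\frac{z(1-\delta)}\delta\Big)^{\delta n}=\delta^w(1-\delta)^{n-w}\,z^{\delta n}2^{nh(\delta)} .$$
By (6), $E_U(R,p)\le\Gamma(\delta,R)$. Let $\delta$ decrease to $\max\{\omega_1,\delta_{\rm D}(R)\}$. ▲

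## III. Additive lower bound for the error probability

Let $W$ be as in Theorem 2. Write $W_a=W(\cdot|a)$ and $\overline W=\sqrt{W_0W_1}/z$, and let $w_0$ be the least positive transition probability. We use the maximum likelihood decoder $\phi$, with ties resolved in favor of the smallest index. Its average error probability is $P_e(\mathcal C)$. The union–Bhattacharyya bound states that $P_e(\mathcal C)\le U(\mathcal C)$, and the next result is a converse.

**Proposition 2.** *For every $\varepsilon>0$ there are $c$ and $n_0$, depending only on $W$ and $\varepsilon$, with the following property. Let $\mathcal C$ be a constant weight code of length $n\ge n_0$ with $M\ge2$. If every codeword has error probability at most $2^{-(E_{\rm crit}+\varepsilon)n}$, then*
$$P_e(\mathcal C)\ge2^{-c\sqrt n}\,U(\mathcal C).$$

For the proof put $\alpha_i(\boldsymbol y)=\sqrt{W(\boldsymbol y|\boldsymbol x_i)}$ and $\Lambda(\boldsymbol y)=\sum_i\alpha_i(\boldsymbol y)$. Since $\sum_{\boldsymbol y}\alpha_i\alpha_j=z^{d_{ij}}$, the formula
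$$\mathbf P(i,j,\boldsymbol y)=\frac{\alpha_i(\boldsymbol y)\alpha_j(\boldsymbol y)}{M\,U(\mathcal C)},\qquad i\ne j,$$
defines the law of a random triple $(I,I',\boldsymbol Y)$. Given $I=i$ and $I'=j$, the symbols $Y_k$ are independent. The law of $Y_k$ is $W_a$ if $x_{ik}=x_{jk}=a$, and $\overline W$ if $x_{ik}\ne x_{jk}$. For a constant $L\ge2$, to be chosen later, put
$$\theta=\mathbf P\{\Lambda(\boldsymbol Y)\le L\,\alpha_I(\boldsymbol Y)\}.$$
We show that the union bound is tight unless $\theta$ is small, and that small $\theta$ contradicts the hypothesis.

**Lemma 1.** *If $\theta>0$ and $b=w_0^{-\sqrt{2n/\theta}}$, then $U(\mathcal C)\le2L(1+b)\,\theta^{-1}P_e(\mathcal C)$.*

*Proof.* Given $I$ and $I'$, the variable $\log(\alpha_I^2/\alpha_{I'}^2)$ is a sum of at most $n$ independent terms, each bounded in modulus by $\log(1/w_0)$. Its mean is zero, because the two codewords have equal weight. By Chebyshev's inequality, $\mathbf P\{\alpha_I^2>b\alpha_{I'}^2\}\le\theta/2$. Hence
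$$\frac\theta2\le\mathbf P\{\Lambda\le L\alpha_I,\ \alpha_I^2\le b\alpha_{I'}^2\}\le\frac L{MU(\mathcal C)}\sum_{\boldsymbol y}\sum_i\alpha_i^2\,\mathbf 1\{\alpha_i^2\le b\alpha_j^2\text{ for some }j\ne i\}.$$
The inner sum is at most $(1+b)\sum_{i\ne\phi(\boldsymbol y)}\alpha_i^2$. It remains to note that $\sum_{\boldsymbol y}\sum_{i\ne\phi(\boldsymbol y)}\alpha_i^2=MP_e(\mathcal C)$. ▲

The threshold $E_{\rm crit}$ comes from the following one-letter inequality. Its use of two conditionally independent inputs is as in the posterior sampling proof of the Elias–Bassalygo bound [11].

**Lemma 2.** *Let $\pi$ be a distribution on $\{0,1\}$, and let $(A,A',Y)$ have law $\mathbf Q(a,a',y)$ proportional to $\pi(a)\pi(a')\sqrt{W_a(y)W_{a'}(y)}$. Then*
$$\mathbf E\log\frac{\mathbf Q(Y|A)}{W(Y|A)}\le E_{\rm crit}. \tag{7}$$

*Proof.* In this proof all logarithms and entropies are in nats. Put $\omega=\mathbf Q\{A\ne A'\}$. If $\omega=0$, the left side of (7) is zero, so let $\omega>0$.

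By the symmetry between $A$ and $A'$,
$$\mathbf E\ln\frac{\mathbf Q(Y|A,A')}{W(Y|A)}=\omega\ln\frac1z .$$
Given $Y$, the variables $A$ and $A'$ are independent and identically distributed. Therefore the left side of (7) equals
$$\Psi+H(A'|Y),\qquad\text{where}\quad\Psi=\omega\ln\frac1z-H(A,A')+H(A).$$

Let $\psi(u)=u^{-1}\operatorname{artanh}u$, an increasing function on $(0,1)$. We have
$$\frac d{d\omega}h(t(\omega))=\psi(\sqrt{1-2\omega}), \tag{8}$$
so $h(t(\omega))$ is concave. If $\eta=\mathbf Q\{A=1|Y\}$, then $\omega=\mathbf E[2\eta(1-\eta)]$ and $h(\eta)=h(t(2\eta(1-\eta)))$. Jensen's inequality gives $H(A'|Y)\le h(t(\omega))$.

The four probabilities of $(A,A')$ are $\omega/2$, $\omega/2$ and $(1-\omega\pm r)/2$, for some $r\ge0$. The relation $\mathbf Q(0,1)^2=z^2\mathbf Q(0,0)\mathbf Q(1,1)$ becomes
$$r^2=(1-\omega)^2-\omega^2/z^2 .$$
So $\omega\le\omega_1$, and $\Psi$ is a function of $\omega$ alone. Put $N=1-\omega+\omega/z^2\ge1$. Then $r\,dr=-N\,d\omega$ and $1-\omega-r^2=\omega N$. Differentiating the entropies gives
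$$dH(A,A')=\ln\frac1z\,d\omega-\operatorname{artanh}\frac r{1-\omega}\,dr,\qquad dH(A)=-\operatorname{artanh}r\;dr .$$
Consequently
$$d\Psi=\operatorname{artanh}\frac{r\omega}{1-\omega-r^2}\,dr=-\psi(r/N)\,d\omega .$$

Since $r/N\le r\le\sqrt{1-2\omega}$, comparison with (8) shows that $\Psi+h(t(\omega))$ is nondecreasing on $(0,\omega_1]$. At $\omega_1$ we have $r=0$, and its value is $h(t(\omega_1))-\ln(1+z)$. This is $E_{\rm crit}$ expressed in nats. ▲

**Lemma 3.** *For every $\varepsilon'>0$ there are $L\ge2$ and $\theta_0>0$, depending only on $W$ and $\varepsilon'$, such that $\theta<\theta_0$ implies*
$$\mathcal D:=\mathbf E\log\frac{\mathbf P(\boldsymbol Y|I)}{W(\boldsymbol Y|\boldsymbol x_I)}\le(E_{\rm crit}+\varepsilon')n,\qquad\mathbf P\{\phi(\boldsymbol Y)=I\}\le\varepsilon'. \tag{9}$$

*Proof.* Let $\boldsymbol Y^{(k)}$ be $\boldsymbol Y$ with its $k$-th symbol deleted. The chain rule gives $H(\boldsymbol Y|I)\ge\sum_kH(Y_k|I,\boldsymbol Y^{(k)})$. Therefore
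$$\mathcal D\le\sum_{k=1}^n\mathbf E\,\mathcal D_k(\boldsymbol Y^{(k)}),\qquad\mathcal D_k(\boldsymbol v)=\sum_i\mathbf P(i|\boldsymbol v)\,\varphi_{x_{ik}}(u_i). \tag{10}$$
Here $u_i=\mathbf P\{x_{I'k}\ne x_{ik}\mid I=i,\boldsymbol Y^{(k)}=\boldsymbol v\}$, and $\varphi_a(u)$ is the relative entropy of $(1-u)W_a+u\overline W$ with respect to $W_a$. Both functions $\varphi_a$ are continuous on $[0,1]$, hence bounded by some constant $c_0$.

Fix $k$ and a value $\boldsymbol v$ of positive probability. Let $(\pi_i)$ be the probability vector proportional to $\prod_{l\ne k}\sqrt{W(v_l|x_{il})}$. Given $\boldsymbol v$, the pair $(I,I')$ has law proportional to $\pi_i\pi_jz^{|x_{ik}-x_{jk}|}$ on the set $i\ne j$. For a small $\gamma\in(0,z)$ we consider two cases.

1) *All $\pi_i\le\gamma$.* Drop the restriction $i\ne j$. In the resulting law, the conditional probability of $I'=I$ given $I=i$ is at most $\gamma/z$. So the law of $I$ changes by at most $\gamma/z$ in total variation, and each $u_i$ changes by at most $\gamma/z$. After this change $\mathcal D_k(\boldsymbol v)$ becomes the left side of (7), with $\pi(a)=\sum_{i:x_{ik}=a}\pi_i$. By uniform continuity of $\varphi_0$ and $\varphi_1$, we can fix $\gamma=\gamma(W,\varepsilon')$ so that in this case
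$$\mathcal D_k(\boldsymbol v)\le E_{\rm crit}+\varepsilon'/2 .$$

2) *Some $\pi_m>\gamma$.* Then
$$\mathbf P\{I=m|\boldsymbol v\}\ge\frac{z\pi_m(1-\pi_m)}{1-\pi_m^2}\ge\frac{z\gamma}2 .$$
When $I=m$, we have $W(Y_k|x_{mk})\ge w_0$ almost surely, and so $\alpha_I(\boldsymbol Y)\ge\gamma\sqrt{w_0}\,\Lambda(\boldsymbol Y)$. If $L\ge1/(\gamma\sqrt{w_0})$, it follows that $\boldsymbol Y^{(k)}$ falls under this case with probability at most $2\theta/(z\gamma)$.

From (10) we now get
$$\mathcal D/n\le E_{\rm crit}+\frac{\varepsilon'}2+\frac{2c_0\theta}{z\gamma}.$$

Next, suppose that $\phi(\boldsymbol Y)=I$ and that the event defining $\theta$ fails. Then $\alpha_i(\boldsymbol Y)<\Lambda(\boldsymbol Y)/L$ for all $i$. For any output $\boldsymbol y$ with this property,
$$\mathbf P(i|\boldsymbol y)=\frac{\alpha_i(\Lambda-\alpha_i)}{\Lambda^2-\sum_j\alpha_j^2}\le\frac1{L-1}.$$
Hence $\mathbf P\{\phi(\boldsymbol Y)=I\}\le\theta+1/(L-1)$. Taking $L$ large and then $\theta_0$ small gives (9). ▲

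*Proof of Proposition 2.* Choose $\varepsilon'>0$ with $(1-\varepsilon')(E_{\rm crit}+\varepsilon)>E_{\rm crit}+\varepsilon'$, and take $L$ and $\theta_0$ from Lemma 3.

The quantity $\mathcal D$ is the relative entropy of $\mathbf P(i,\boldsymbol y)$ with respect to $\mathbf P(i)W(\boldsymbol y|\boldsymbol x_i)$. Under the second law, the event $\phi(\boldsymbol Y)\ne I$ has probability at most $2^{-(E_{\rm crit}+\varepsilon)n}$. If $\theta<\theta_0$, then under the first law it has probability at least $1-\varepsilon'$. The data processing inequality then gives
$$\mathcal D\ge(1-\varepsilon')(E_{\rm crit}+\varepsilon)n-1,$$
which contradicts (9) for large $n$. Thus $\theta\ge\theta_0$, and Lemma 1 completes the proof. ▲

## IV. Proofs of the main results

*Proof of Theorem 2.* The BSC is one of the channels considered, so it is enough to prove $E(R,W)=E_U(R,p)$. The union bound gives $E(R,W)\ge E_U(R,p)$.

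Let $R<R_{\rm crit}$. By Proposition 1, $E(R,W)\ge E_0-R>E_{\rm crit}$. Take any $E'$ with $E_{\rm crit}<E'<E(R,W)$. For infinitely many $n$ there is an $(R,n)$-code with $P_e\le2^{-nE'}$. Keep the better half of its codewords, and among these keep the largest class of equal weight. Deleting codewords only enlarges the remaining decoding regions. We obtain a constant weight code $\mathcal C'$ with at least $2^{Rn}/(2n+2)$ words, each having error probability at most $2^{1-nE'}$. By Proposition 2,
$$U(\mathcal C')\le2^{-nE'+O(\sqrt n)}.$$

It remains to restore the rate. For two codewords at distance $d$, the Cauchy–Schwarz inequality gives
$$\sum_{\boldsymbol y}\min\{W(\boldsymbol y|\boldsymbol x_i),W(\boldsymbol y|\boldsymbol x_j)\}\ge z^{2d}/2,$$
so one of them has error probability at least $z^{2d}/4$. Hence the minimum distance of $\mathcal C'$ grows linearly in $n$. Delete $m=\lceil R^{-1}\log(2n+2)\rceil$ coordinates. The words stay distinct and form an $(R,n-m)$-code, while $U$ grows by a factor of at most $z^{-m}=2^{o(n)}$. Thus $E_U(R,p)\ge E'$, which proves (4) for $R<R_{\rm crit}$.

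Finally, $R_3<R_{\rm crit}$. So, by Proposition 1, $E(R,W)=E_0-R$ just below $R_{\rm crit}$. Since $E(R,W)$ is nonincreasing in $R$, we get $E(R_{\rm crit},W)\le E_{\rm crit}=E_U(R_{\rm crit},p)$. ▲

*Proof of Theorem 1 and Corollaries 1 and 2.* Theorem 1, Corollary 1 and the first assertion of Corollary 2 follow from Theorem 2 and Proposition 1.

For an output-symmetric channel, the line $E_0-R$ meets the sphere-packing curve at the critical rate of that channel [3]. Apply the straight-line bound [2] between this point and $(R_3,E_0-R_3)$. It gives $E(R,W)\le E_0-R$ between the two rates, which matches the random coding bound. ▲

## APPENDIX

We prove Theorem 3. A function $g$ on $\{0,\dots,n\}$ is regarded as a function of the weight $|\boldsymbol x|$. For $|\boldsymbol\xi|=j$ put
$$\hat g(j)=\sum_{\boldsymbol x}g(|\boldsymbol x|)(-1)^{\boldsymbol x\cdot\boldsymbol\xi}=\sum_w\binom nw g(w)Q_j(w).$$
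Here $Q_j$ is the Krawtchouk polynomial normalized by $Q_j(0)=1$. It satisfies $Q_j(n-w)=(-1)^jQ_j(w)$, $Q_{n-j}(w)=(-1)^wQ_j(w)$ and
$$(n-w)Q_j(w+1)+wQ_j(w-1)=(n-2j)Q_j(w). \tag{A.1}$$
Call $g$ *positive definite* if $\hat g\ge0$. For such $g$, Delsarte's inequalities [15] give
$$\sum_{w\ge0}B_wg(w)\ge M2^{-n}\hat g(0). \tag{A.2}$$

**Lemma 4.** *Let $1\le d<n/2$ be an integer, and let $n-2j\ge2\sqrt{d(n-d)}$. Then $Q_j(w)\ge Q_j(d)>0$ for $w\le d$, and $|Q_j(w)|\le\sqrt n\,Q_j(d)$ for $d\le w\le n-d$.*

*Proof.* The case $j=0$ is trivial, so let $j\ge1$ and write $Q=Q_j$. Put $r_w=Q(w+1)/Q(w)$ and $\vartheta=\sqrt{d/(n-d)}$. We claim that $\vartheta\le r_w\le1$ for $0\le w\le d$. This holds for $r_0=1-2j/n$. By (A.1), $(n-w)r_w=n-2j-w/r_{w-1}$. By induction, this is at most $n-w$ and at least
$$(n-d)\vartheta+(d-w)/\vartheta\ge(n-w)\vartheta .$$
The claim follows, and with it the first assertion.

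For the second we use Sonine's method. Put
$$V_w=nQ(w)^2+nQ(w+1)^2-2(n-2j)Q(w)Q(w+1).$$
Then $V_w\ge2jQ(w)^2$ and $V_d\le2nQ(d)^2$. By (A.1),
$$V_w-V_{w-1}=-(n-2w)\big(Q(w+1)-Q(w-1)\big)^2 .$$
So $V_w\le V_d$ for $d\le w\le n/2$, and symmetry covers $w>n/2$. ▲

The next lemma turns a nonnegative positive definite function into one that changes sign at $\delta n$. The quantity $2\sqrt{j(n-j)}$ plays the same role in its proof as in the spectral derivations of the bound of [4]; see [17].

**Lemma 5.** *Let $0<\delta_0<\delta<1/2$, let $\eta>0$ be sufficiently small, and put $s=1-2\eta$. For even $n$, let $g=g_n$ be nonnegative and positive definite. Suppose that $g(n-w)=g(w)$, that $g(w)=0$ for odd $w$, and that*
$$\hat g(0)\le2,\qquad G:=\sum_w\binom nw g(w)s^w\ge s^{\delta_0n+o(n)} .$$
*Then for large $n$ the function $f(w)=g(w)(s^w-s^{\delta n})$ is positive definite, and $\hat f(0)\ge G/4$.*

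*Proof.* Put $d=\lfloor(\delta_0+\delta)n/2\rfloor$ and $g_s(w)=g(w)s^w$. Let $\boldsymbol Z$ have independent Bernoulli$(\eta)$ coordinates. Since $\mathbf E(-1)^{\boldsymbol x\cdot\boldsymbol Z}=s^{|\boldsymbol x|}$,
$$\hat g_s(|\boldsymbol\xi|)=\mathbf E\,\hat g(|\boldsymbol\xi\oplus\boldsymbol Z|)\ge0. \tag{A.3}$$
For odd $j$ we have $\hat g(j)=0$, and so $\hat f(j)\ge0$. Also $\hat f(n-j)=\hat f(j)$. It remains to treat even $j\le n/2$.

1) *Case $n-2j\ge2\sqrt{d(n-d)}$.* By symmetry,
$$\hat f(j)=\frac12\sum_w\binom nw g(w)Q_j(w)\big(s^w+s^{n-w}-2s^{\delta n}\big).$$
If $\min\{w,n-w\}\le d$, then for large $n$ the last factor is at least $(s^w+s^{n-w})/2$. For the other $w$ its modulus is at most $2s^d$. Lemma 4 gives
$$\hat f(j)\ge Q_j(d)\big(G/2-3\sqrt n\,s^d\big)\ge Q_j(d)\,G/4$$
for large $n$. This includes the assertion about $\hat f(0)$.

2) *Case $n-2j<2\sqrt{d(n-d)}$,* that is, $2\sqrt{j(n-j)}>n-2d$. Then $j$ and $n-j$ both exceed $(1-2\delta)^2n/4$. Put $i=\lceil\eta\sqrt{j(n-j)}\rceil$. In (A.3), keep only those $\boldsymbol Z$ that change exactly $i$ ones and $i$ zeros of $\boldsymbol\xi$. This gives $\hat g_s(j)\ge P\,\hat g(j)$, where
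$$P=\binom ji\binom{n-j}i\eta^{2i}(1-\eta)^{n-2i}.$$
By Stirling's formula, $\ln\binom mi=i+i\ln(m/i)+O(i^2/m+\ln n)$ for $i\le m/2$. Hence
$$\ln P=-\eta n+2\eta\sqrt{j(n-j)}+O(\eta^2n+\ln n)\ge-2\eta d-O(\eta^2n+\ln n),$$
with constants depending only on $\delta$. On the other hand, $\ln s^{\delta n}\le-2\eta\delta n$. So $P\ge s^{\delta n}$ if $\eta$ is small and $n$ is large, and then $\hat f(j)\ge0$. ▲

We now construct the function $g$. Truncation to typical subspaces is the usual device of quantum coding theory. Property (c), the pointwise bound mentioned in Section II, comes from writing the truncation as an average of product unitaries.

**Lemma 6.** *Let $\sigma_0,\sigma_1$ be a pair on $\mathbb C^\ell$ with parameters $\chi$ and $e=\delta_0\in(0,1/2)$, and let $\varepsilon>0$. For each $n$ there is a nonnegative positive definite function $g_0$ such that, as $n\to\infty$:*

(a) $g_0(0)\le2^{(\chi+2\varepsilon-1)n}$;

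(b) $1-o(1)\le\hat g_0(0)\le1$ *and* $\hat g_0(1)\ge1-2\delta_0-o(1)$;

(c) $g_0(w)\le(n+1)^{2\ell}\max_{\delta_0\le u\le1-\delta_0}u^w(1-u)^{n-w}$ *for all* $w$.

*Proof.* Put $\sigma_{\boldsymbol x}=\sigma_{x_1}\otimes\dots\otimes\sigma_{x_n}$, $\rho=\sigma^{\otimes n}$ and $\bar S=(S(\sigma_0)+S(\sigma_1))/2$. Obtain $\tau_{\boldsymbol x}$ from $\sigma_{\boldsymbol x}$ by replacing all eigenvalues greater than $2^{-(\bar S-\varepsilon)n}$ by zero. Let $\Pi$ be the spectral projection of $\rho$ onto the eigenvalues not less than $2^{-(S(\sigma)+\varepsilon)n}$, and put $A=\Pi\rho^{-1/2}$. By the law of large numbers,
$$2^{-n}\sum_{\boldsymbol x}\operatorname{tr}\tau_{\boldsymbol x}\to1,\qquad\operatorname{tr}\rho\Pi\to1. \tag{A.4}$$
Define
$$g_0(|\boldsymbol v|)=2^{-2n}\sum_{\boldsymbol x}\operatorname{tr}\big(\tau_{\boldsymbol x}A\tau_{\boldsymbol x\oplus\boldsymbol v}A\big).$$
The right side is nonnegative, and by permutation symmetry it depends only on $|\boldsymbol v|$. With $T_{\boldsymbol\xi}=2^{-n}\sum_{\boldsymbol x}(-1)^{\boldsymbol x\cdot\boldsymbol\xi}\tau_{\boldsymbol x}$ we have
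$$\hat g_0(|\boldsymbol\xi|)=\operatorname{tr}(T_{\boldsymbol\xi}AT_{\boldsymbol\xi}A)=\|A^{1/2}T_{\boldsymbol\xi}A^{1/2}\|_2^2\ge0 .$$

(a) This follows from $\operatorname{tr}(\tau_{\boldsymbol x}A\tau_{\boldsymbol x}A)\le\|A\|^2\|\tau_{\boldsymbol x}\|\le2^{(\chi+2\varepsilon)n}$.

(b) Since $0\le T_{\boldsymbol 0}\le\rho$, we have $\hat g_0(0)\le\operatorname{tr}(\rho A\rho A)\le1$. Since $A^{1/2}\rho^{1/4}=\Pi$, the Cauchy–Schwarz inequality gives, for any Hermitian $H$,
$$\big[\operatorname{tr}(\Pi T_{\boldsymbol\xi}\Pi H)\big]^2\le\hat g_0(|\boldsymbol\xi|)\,\operatorname{tr}(H\rho^{1/2}H\rho^{1/2}). \tag{A.5}$$
The gentle measurement inequality [18] states that $\|\sigma_{\boldsymbol x}-\Pi\sigma_{\boldsymbol x}\Pi\|_1\le2\sqrt{1-\operatorname{tr}\sigma_{\boldsymbol x}\Pi}$. Together with (A.4) it gives
$$2^{-n}\sum_{\boldsymbol x}\|\sigma_{\boldsymbol x}-\Pi\tau_{\boldsymbol x}\Pi\|_1\to0 .$$
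Taking $\boldsymbol\xi=\boldsymbol 0$ and $H$ equal to the identity in (A.5), we get $\hat g_0(0)\ge1-o(1)$.

Next take $\boldsymbol\xi=(1,0,\dots,0)$, and let $H$ act as $\sigma^{-1/2}\Delta\sigma^{-1/2}$ on the first factor. Then $\|H\|\le1$, because $-\sigma\le\Delta\le\sigma$. Also $\Pi T_{\boldsymbol\xi}\Pi$ is within $o(1)$ of $\Delta\otimes\sigma^{\otimes(n-1)}$ in trace norm. By (5), the inequality (A.5) becomes
$$(1-2\delta_0-o(1))^2\le\hat g_0(1)(1-2\delta_0).$$

(c) Since $\tau_{\boldsymbol x}\le\sigma_{\boldsymbol x}$,
$$\operatorname{tr}(\tau_{\boldsymbol x}A\tau_{\boldsymbol x'}A)\le\|\sigma_{\boldsymbol x}^{1/2}A\sigma_{\boldsymbol x'}^{1/2}\|_2^2 .$$
Work in an eigenbasis of $\sigma$, with eigenvalues $\lambda_1,\dots,\lambda_\ell$. Then $\Pi$ is a sum of at most $(n+1)^\ell$ projections onto type classes. The projection onto the type $(n_1,\dots,n_\ell)$ is the average of $v_1^{-n_1}\cdots v_\ell^{-n_\ell}\,V^{\otimes n}$ over the diagonal unitaries $V=\operatorname{diag}(v_1,\dots,v_\ell)$. By the triangle inequality,
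$$\|\sigma_{\boldsymbol x}^{1/2}A\sigma_{\boldsymbol x'}^{1/2}\|_2^2\le(n+1)^{2\ell}\max_V\prod_{k=1}^n\operatorname{tr}\big(\sigma_{x_k}V\sigma^{-1/2}\sigma_{x'_k}\sigma^{-1/2}V^*\big).$$
Substitute $\sigma_a=\sigma+(-1)^a\Delta$. As $V$ commutes with $\sigma$ and $\operatorname{tr}\Delta=0$, the $k$-th factor equals $1+(-1)^{x_k+x_k'}\gamma_V$, where
$$\gamma_V=\sum_{a,b=1}^{\ell}\frac{|\Delta_{ab}|^2}{\sqrt{\lambda_a\lambda_b}}\,\bar v_av_b .$$
This number is real, and $|\gamma_V|\le1-2\delta_0$ by (5). Putting $u=(1-\gamma_V)/2$ gives (c). ▲

*Proof of Theorem 3.* It suffices to treat even $n$. For odd $n$, append a zero to every codeword and use slightly smaller $\delta$ and $R$; this is allowed because $\mathcal J$ is continuous.

Take a pair from Theorem A, and let $\varepsilon>0$ be so small that $\chi+4\varepsilon<R$. Replacing $\Delta$ by $\kappa\Delta$, with $0<\kappa\le1$, multiplies $1-2e$ by $\kappa^2$. By concavity of $S$, it does not increase $\chi$. So we may assume that $e=\delta_0$, where $0<\delta_0<\delta$ and $(1-\delta_0)/(1-\delta)\le2^\varepsilon$. Fix $\eta$ small enough for Lemma 5 and such that $s\ge2^{-\varepsilon}$.

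With $g_0$ from Lemma 6, put
$$g(w)=\frac{1+(-1)^w}2\,\big(g_0(w)+g_0(n-w)\big).$$
This function is nonnegative and positive definite. It has the symmetries required in Lemma 5, and $\hat g(0)\le2$.

By (b), the measure $\binom nwg_0(w)$ has mass $1-o(1)$ and mean at most $\delta_0n+o(n)$. By (A.3), the function $g_0(w)s^w$ is positive definite. Its transform at $j=n$ is therefore nonnegative, which means that the even $w$ carry at least half of $\sum_w\binom nwg_0(w)s^w$. Jensen's inequality now gives
$$G\ge\frac12\sum_w\binom nwg_0(w)s^w\ge s^{\delta_0n+o(n)} .$$

Apply (A.2) to the function $f$ of Lemma 5. We have $f\le g$ everywhere and $f(w)\le0$ for $w\ge\delta n$. Hence, for large $n$,
$$g(0)+\sum_{1\le w\le\delta n}B_wg(w)\ge M2^{-n}G/4\ge2^{(R-1-\varepsilon)n}. \tag{A.6}$$
Positive definiteness gives $g_0(n)\le g_0(0)$. So by (a), the term $g(0)$ is at most half of the right side of (A.6).

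The bound (c) is unchanged when $w$ is replaced by $n-w$. For $w\le\delta n$, the function $u^w(1-u)^{n-w}$ is decreasing on $u\ge\delta$. On $\delta_0\le u\le\delta$ it is at most $2^{\varepsilon n}\delta^w(1-\delta)^{n-w}$. Thus
$$g(w)\le2(n+1)^{2\ell}\,2^{\varepsilon n}\,\delta^w(1-\delta)^{n-w},\qquad w\le\delta n .$$
Substituting this into (A.6) gives (6) with $3\varepsilon$ in place of $\varepsilon$. ▲

*Remark 2.* Delsarte's inequalities cannot improve the upper bound of Proposition 1. This remark relies on an intermediate estimate of [14] and is not used above.

Those inequalities bound $U(\mathcal C)$ from below by $2^{(R-1)n}\hat f(0)-f(0)$, where $f$ is positive definite and $f(w)\le z^w$ for $w\ge1$. Put $\|f\|=\sum_w\binom nw|f(w)|$. If the bound is positive, then $f(0)<2^{(R-1)n}\|f\|$. The lower bound of [14] is obtained by showing that, when $R<\mathcal J(\delta)$, such a function has only $o(\|f\|)$ of its norm on $w<\delta n$. The positive part of $f$ carries at least half of the norm. Therefore
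$$\hat f(0)\le\|f\|\le3\sum_{w\ge\delta n}\binom nwz^w .$$
Letting $\delta$ increase to $\delta_{\rm D}(R)$ returns the exponent $F(R,p)$.
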